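\documentclass[10pt]{article}
\usepackage[letterpaper,hmargin=1.4in,vmargin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^{\circ}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\title{Trading Angles for Area in Drawings of Ordered Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordered tree may need exponential area when it is drawn with straight lines and perfect angular resolution, that is, with all angles at a vertex $v$ equal to $2\pi/d(v)$. We determine the whole trade-off between angular resolution and area, up to a constant factor in the exponent. If every angle at $v$ has to be at least $\lambda\cdot 2\pi/d(v)$, then the worst-case area of an ordered tree with $n$ vertices is $2^{\Theta(\log n+\eps^3n)}$, where $\eps=\max\{0,\lambda-3/4\}$. So three quarters of the perfect angle can always be achieved in polynomial area, and every larger constant fraction can force exponential area.

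As an application of the method we find the exact number of slopes that polynomial area requires. A fixed set of $s$ slopes allows polynomial area for all ordered trees of maximum degree $\Delta\ge3$ if and only if $s\ge 2(\Delta-1)/3$.
\end{abstract}

\section{Introduction}

A readable drawing of a graph is small, and the edges at each vertex are well spread out. These two wishes compete. For planar graphs, large angles can force exponential area~\cite{MP94,GT94}. For trees the outcome depends on whether we may permute the edges around the vertices. If we may, then perfect angles are compatible with polynomial area. Duncan et al.~\cite{DEGKN} fit such a drawing into a disk of radius $2n^4$, and Halupczok and Schulz~\cite{HS11} lowered the radius to $n^{3.0367}$. If the order of the edges is part of the input, then perfect angles can force exponential area~\cite{DEGKN}.

Many trees come with an order that a drawing has to respect, for example parse trees and search trees. Duncan et al.\ recover polynomial area for them by switching to circular arcs. We keep the edges straight and ask what the exponential lower bound really rules out. Does it disappear when the angles may be slightly smaller than perfect? If not, how much of the perfect angle is affordable, and what does the rest cost?

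More formally, an \emph{ordered tree} is a tree with a cyclic order of the edges at every vertex. All drawings in this paper are crossing-free, use straight edges, and respect these orders. For $0<\lambda\le1$, a \emph{$\lambda$-drawing} is a drawing in which every angle between consecutive edges at a vertex $v$ of degree $d(v)$ is at least $\lambda\cdot2\pi/d(v)$. The \emph{area} of a drawing is the area of its smallest covering disk, after scaling the distance of the closest pair of vertices to one. Let $A(n,\lambda)$ be the smallest number such that every ordered tree with $n$ vertices has a $\lambda$-drawing of at most this area.

\paragraph{Results.}
We prove that
\begin{equation}\label{eq:main}
\log A(n,\lambda)=\Theta(\log n+\eps^3n),\qquad \eps=\max\{0,\lambda-3/4\},
\end{equation}
with constants that do not depend on $\lambda$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). For fixed $\lambda$ the area is therefore polynomial if $\lambda\le3/4$, and $2^{\Theta(n)}$ otherwise. If $\lambda$ may depend on $n$, the area is polynomial exactly when $\lambda\le 3/4+O((\log n/n)^{1/3})$. The threshold does not depend on how the drawing is normalized. Our drawings also keep every vertex at distance at least one from all non-incident edges, while the exponential lower bound only needs edges of length at least one.

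The same method gives an exact result on slopes (Theorem~\ref{thm:slopes}). Trees of maximum degree $\Delta$ can be drawn with $\lceil\Delta/2\rceil$ slopes~\cite{DESW07}. For ordered trees in polynomial area, a fixed set of slopes suffices if and only if it has at least $\lceil2(\Delta-1)/3\rceil$ elements.

The two constants in~\eqref{eq:main} have a geometric explanation. The order can force a path to spiral, and a spiral avoids exponential growth only by following nearly the same polygon in every round. For $\lambda=3/4$ each vertex has a right angle to spare, which is just enough to follow a rectangle. Beyond $3/4$ only triangles remain. There are $O(\eps n)$ vertices whose degree is large enough to disturb a triangle. Each of them disturbs a random triangle with probability $O(\eps)$, at the cost of a factor $1+O(\eps)$. The lower bound shows that all three factors of $\eps$ are attained.

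\paragraph{Related work.}
The closest earlier result is the exponential lower bound for $\lambda=1$ by Duncan et al.~\cite{DEGKN}. We take from it the idea of forcing a caterpillar into a spiral. Their argument works with prescribed angles, whereas ours has to defeat every choice of angles. Our upper bound uses the framework of~\cite{DEGKN,HS11}: a heavy path decomposition, subtrees treated as balloons in wedges, and disks lined up in vertical strips. Those papers reorder the edges so that heavy paths become monotone. We cannot do this, and Section~\ref{sec:path} replaces that step.

Garg and Tamassia~\cite{GT94} showed a continuous trade-off between area and angular resolution for planar graphs. Carlson and Eppstein~\cite{CE06} optimize the angles of tree drawings with convex faces. Frati~\cite{F07} studied order-preserving drawings of trees with two slopes, and Bekos et al.~\cite{BKKP26} study how many slopes polynomial area costs for planar graphs drawn with bends. We know of no earlier work that locates the threshold for straight-line drawings of ordered trees.

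\paragraph{Conventions.}
Angles are real numbers, and $1\dg=\pi/180$. The \emph{turn} of a directed path at a vertex is its change of direction, taken in $(-\pi,\pi)$ and positive to the left. A vertex of degree $d$ on the path has \emph{type} $k$ if $k$ of its $d$ angles lie to the left of the path. For $\lambda=3/4+\eps$ we write $\xi=2\pi\eps$ and $w=2\pi\lambda/d$, so that $dw=3\pi/2+\xi$. In a $\lambda$-drawing the turn $\tau$ at such a vertex satisfies $\pi-\tau\ge kw$ and $\pi+\tau\ge(d-k)w$, that is,
\begin{equation}\label{eq:turn}
\pi/2+\xi-kw\;\le\;\tau\;\le\;\pi-kw .
\end{equation}
Outside Section~\ref{sec:slopes}, all constants hidden in asymptotic notation are absolute.

\section{The triangle strategy}\label{sec:path}

In this section we draw a single path $v_1,\dots,v_m$ of a rooted ordered tree, assuming that the subtrees hanging from it are already drawn. The path starts at a leaf and runs towards the root, and $v_m$ has a parent.

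\subsection{Gadgets}

\begin{defn}
A \emph{gadget} for $v_i,\dots,v_j$ is a $\lambda$-drawing of these vertices and of the subtrees hanging from them. The edge from $v_i$ to $v_{i-1}$ is drawn as an infinite \emph{entry ray} (absent if $i=1$), and the edge from $v_j$ to its parent as an infinite \emph{exit ray}. The rays count as edges. The unit disks centered at the vertices must have disjoint interiors, and no edge may enter the unit disk of a non-incident vertex. The \emph{radius} of the gadget is the radius of the smallest disk that covers all unit disks.
\end{defn}

The \emph{entry direction} and the \emph{exit direction} are the directions in which the path travels along the two rays. To \emph{join} two consecutive gadgets we rotate the second so that its entry direction equals the exit direction of the first. Then we put its first vertex on the exit ray of the first gadget, and shorten both rays to the new edge. The next lemma is the strip construction of~\cite{DEGKN}.

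\begin{lem}\label{lem:chain}
Suppose that, after these rotations, all entry and exit directions of some consecutive gadgets lie in an arc of length $\varphi<\pi$. If their radii sum to $r$, they can be joined to a gadget of radius $O(r/\cos(\varphi/2))$.
\end{lem}
\begin{proof}
Let the positive $x$-axis bisect the arc. Give the edge between gadgets of radii $r'$ and $r''$ the horizontal extent $3(r'+r'')$. The covering disks then lie in disjoint vertical strips, ordered from left to right. Everything that meets a strip is part of the corresponding gadget or of its rays, and between two strips there is only one edge. So no conflict arises. Each new edge has length at most $3(r'+r'')/\cos(\varphi/2)$.
\end{proof}

The input for the rest of the section is as follows. The leaf $v_1$ is a gadget of radius $r_1=1$. For $2\le j\le m$ we are given a number $r_j$ and an interval $I_j=[a_j,b_j]\subset(-\pi,\pi)$. For every $\tau\in I_j$ there is a gadget for $v_j$ with turn $\tau$ and radius at most $r_j$. We write $|I_j|=b_j-a_j$ and $t_j=\min\{|\tau|:\tau\in I_j\}$, and we assume
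\begin{equation}\label{eq:input}
|I_j|\ge88\dg\quad\text{and}\quad t_j\le92\dg .
\end{equation}
For $2\le j<m$ let
\[
\sigma_j=\max\{0,\;t_{j+1}-|I_j|\}\le4\dg .
\]
This is the amount by which the turn forced at $v_{j+1}$ exceeds the freedom at $v_j$.

\subsection{Choosing the turns}

We steer the path with a reference triangle, called the \emph{frame}. Its angles are $60\dg+x$, $60\dg+x$ and $60\dg-2x$, where $x\in[0,1\dg]$ is chosen later. The letters $A,B,C$ denote its corners in any order, and $\alpha_A$ is the angle at $A$. There are nine \emph{states}. Six of them are the directions $AB$ of the sides. The other three are the directions $o_A$ of the angle bisectors, pointing out of the triangle. Table~\ref{tab:moves} lists three successors for every state. The turns that lead to them are the \emph{targets} of the state. They have the form $-g^-,0,g^+$ with $g^\pm\in[119\dg,151\dg]$.

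\begin{table}[htb]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{ccl}
\hline\hline
state & successor & turn\\
\hline\hline
$o_A$ & $o_A$ & $0$\\
$o_A$ & $AB$ or $AC$ & $\pi-\alpha_A/2$, one to each side\\
\hline
$AB$ & $AB$ & $0$\\
$AB$ & $BC$ & $\pi-\alpha_B$, towards the triangle\\
$AB$ & $o_A$ & $\pi-\alpha_A/2$, away from the triangle\\
\hline
\end{tabular}
\caption{The states and their successors.}\label{tab:moves}
\end{table}

The edge $v_1v_2$ starts in a state $o_A$. We then fix the turns in \emph{moves} of one or two vertices. Each move leads to a successor of the current state. Let $v_j$ be the first vertex whose turn is still open.

\begin{enumerate}
\item If $I_j$ contains a target, we use it as the turn at $v_j$.
\item Otherwise $I_j\subset(-g^-,g^+)$ by~\eqref{eq:input}. If $j=m$ we stop and leave $v_m$ for later. If $j<m$, let $I'=I_{j+1}\cap[-170\dg,170\dg]$, which has length at least $78\dg$. If $I_j+I'$ contains a target, we pick turns from $I_j$ and $I'$ that sum to this target.
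\item Otherwise $I_j+I'$ lies above $g^+$ or below $-g^-$, because it is longer than $151\dg$. Suppose it lies above $g^+$; the other case is symmetric. Then $a_j+a_{j+1}>g^+>b_j$ and $a_{j+1}=t_{j+1}$. We use the turns $a_j$ and $a_{j+1}$. They miss $g^+$ by the \emph{error}
\[
\omega=a_j+a_{j+1}-g^+<t_{j+1}-|I_j|=\sigma_j .
\]
We rotate the frame by $\omega$, so that the new direction is exactly the successor that belongs to $g^+$.
\end{enumerate}
Moves of the first two kinds have error zero. The directions within a move differ pairwise by at most $170\dg$. By Lemma~\ref{lem:chain}, a move yields a gadget whose radius is at most a constant times the sum of the $r_j$ of its vertices.

\begin{lem}\label{lem:error}
For some $x\in[0,1\dg]$ the errors of all moves sum to $O(\sum_j\sigma_j^2)$.
\end{lem}
\begin{proof}
Choose $x$ uniformly at random. In every state, $g^+$ and $g^-$ are among the four numbers $\pi-\alpha$ and $\pi-\alpha/2$ with $\alpha\in\{60\dg+x,\,60\dg-2x\}$. Each of them is a linear function of $x$ whose slope has absolute value at least $1/2$. Let $E_j$ be the event that one of the four numbers is within $\sigma_j$ of $a_j+a_{j+1}$ or of $-(b_j+b_{j+1})$. It has probability $O(\sigma_j)$. Whatever the earlier moves were, a move that starts at $v_j$ has error at most $\sigma_j$, and it has error zero unless $E_j$ occurs. So the expected sum of the errors is $O(\sum_j\sigma_j^2)$.
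\end{proof}

\subsection{Placing the blocks}

We group the moves into \emph{blocks}. To this end we cut the sequence of moves at every state $o_A$, and at every state $AB$ from which the next move leads to $BC$.

\begin{lem}\label{lem:block}
For every block the corners can be named so that the block starts in state $o_A$ or $CA$ and ends in state $o_A$ or $AB$. Its errors sum to at most $8\dg$. It yields a gadget whose radius is at most a constant times the sum of the $r_j$ of its vertices.
\end{lem}
\begin{proof}
A block may consist of a single move from $o_A$ to $o_A$. Every other block begins with a move from $o_A$ or $CA$ to $AB$. It continues with some moves from $AB$ to $AB$, and it may end with a move from $AB$ to $o_A$. Only the first and the last move can have a nonzero target, and hence an error. The direction $CA$ lies between $o_A$ and $AB$, which differ by at most $151\dg$. So the entry and exit directions of all moves of the block lie in an arc of length $151\dg+2\cdot8\dg$. Apply Lemma~\ref{lem:chain} to the gadgets of the moves.
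\end{proof}

We cannot join the blocks by Lemma~\ref{lem:chain}, since the path may wind many times. Instead we place each block just outside a corner of a triangle that contains all earlier blocks.

\begin{lem}\label{lem:path}
Under assumption~\eqref{eq:input} there is a gadget for $v_1,\dots,v_m$ of radius at most
$O(\sum_jr_j)\cdot\exp\bigl(O(\sum_j\sigma_j^2)\bigr)$.
\end{lem}
\begin{proof}
Fix $x$ as in Lemma~\ref{lem:error}. We maintain a gadget for an initial part of the path, and a triangle $Z$ that contains all its unit disks. The triangle is a scaled and translated copy of the current frame. The \emph{goal} of the exit ray is the corner $A$ of $Z$ if the state is $o_A$, and the corner $B$ if the state is $AB$. After block $i$, let $z_i$ be the diameter of $Z$ and let $\rho_i$ be the distance between the exit ray and its goal. We start with the triangle circumscribed about the unit disk of $v_1$, so $z_0=O(1)$ and $\rho_0=0$.

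Let block $i$ have radius $R_i$ and total error $\omega_i$, and put $y_i=R_i+\omega_iz_{i-1}$. First we rotate $Z$ about its incenter by the net rotation of the frame in this block, and we push each side outwards by $\omega_iz_{i-1}$. The resulting triangle contains the old one, and its corners have moved by $O(\omega_iz_{i-1})$. Name its corners as in Lemma~\ref{lem:block}. The current exit ray passes within distance $O(\rho_{i-1}+y_i)$ of $A$, and its direction is within $8\dg$ of $o_A$ or of $CA$.

In both cases the ray crosses the line $AB$ outwards, at an angle of at least $21\dg$. If the block starts in $o_A$, the same holds for the line $AC$. We can therefore join the block at distance $O(\rho_{i-1}+y_i)$ from $A$ so that its covering disk lies strictly beyond the line $AB$. If the block starts in $o_A$, we put the disk beyond the line $AC$ as well.

The result is a gadget. Indeed, the new disk avoids the triangle. The new edge is part of the old exit ray and of the entry ray of the block, so it is in conflict with neither part. The new exit ray starts beyond the line $AB$ and has direction $AB$ or $o_A$, so it never meets the triangle.

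Now we push the sides outwards just enough to include the new disk. This gives
\[
z_i\le z_{i-1}+O(\rho_{i-1}+y_i).
\]
The new side $AB$ touches the disk. We bound $\rho_i$ in three cases.
\begin{itemize}
\item The block ends in $AB$. Then the exit ray runs parallel to this side at distance at most $2R_i$, so $\rho_i=O(R_i)$.
\item The block starts and ends in $o_A$. Then both sides at $A$ touch the disk, so $\rho_i=O(R_i)$.
\item The block starts in $CA$ and ends in $o_A$. Then $\rho_i=O(\rho_{i-1}+y_i)$. The first case applies to block $i-1$, so $\rho_i=O(y_{i-1}+y_i)$.
\end{itemize}
Summing up, there is a constant $c$ with
\[
z_i\le c\Bigl(1+\sum_{l\le i}R_l\Bigr)+c\sum_{l\le i}\omega_lz_{l-1}.
\]
By induction $z_i\le c\,(1+\sum_{l\le i}R_l)\prod_{l\le i}(1+c\,\omega_l)$. Lemmas~\ref{lem:error} and~\ref{lem:block} turn this into the claimed bound. If $v_m$ was left over, we give it a turn of absolute value at most $92\dg$ and join it by Lemma~\ref{lem:chain}. This costs one more constant factor.
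\end{proof}

\section{Drawing ordered trees with large angles}\label{sec:upper}

Let $\lambda=3/4+\eps$ with $\eps\ge0$. A \emph{balloon} for a vertex $u$ is a gadget for the whole subtree of $u$, with its exit ray at $u$, together with a disk centered at $u$ that covers all unit disks. Large balloons may be neighbors in the cyclic order. We therefore reserve an extra angle for each of them, and then use the wedge placement of~\cite{DEGKN,HS11}.

\begin{lem}\label{lem:balloons}
Let $v$ be a vertex of type $k$ on a path. For every child $u$ of $v$ that is not on the path, let a balloon of radius $R_u$ and an angle $\beta_u\in(0,1\dg]$ be given. Put $\gamma=2\sum_u\beta_u$. For every
\[
\tau\in[\,\pi/2+\xi-kw+\gamma,\;\pi-kw-\gamma\,]
\]
there is a gadget for $v$ with turn $\tau$ and radius at most $1+\sum_u2R_u/\sin\beta_u$.
\end{lem}
\begin{proof}
The angle to the left of the path is at least $kw+\gamma$, and the angle to the right is at least $(d-k)w+\gamma$. So we can give $w$ to every angle at $v$, and an additional $\beta_u$ to both angles next to the edge $vu$. The wedges of half-angle $\beta_u$ around the edges $vu$ are then disjoint except for their apex, and none of them contains another edge at $v$. Put $u$ at distance $R_u/\sin\beta_u$ from $v$, and rotate its balloon so that the exit ray points to $v$. The balloon lies in its wedge and avoids the unit disk of $v$.
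\end{proof}

\begin{thm}\label{thm:upper}
Let $0<\lambda\le1$ and $\eps=\max\{0,\lambda-3/4\}$. Every ordered tree with $n$ vertices has a $\lambda$-drawing in a disk of radius $n^{O(1)}2^{O(\eps^3n)}$, in which every vertex has distance at least one from all other vertices and from all non-incident edges.
\end{thm}
\begin{proof}
We may assume $\lambda\ge3/4$. Root the tree at a leaf. It suffices to construct a balloon for the child of the root, because the root can then be placed on the exit ray.

Suppose first that $\eps>1/360$. Then we use perfect angles. At a vertex of degree $d$ whose children have balloons of radius at most $R$, put all children at distance $dR$. Since $d\sin(\pi/d)\ge1$, each balloon lies in its own wedge of half-angle $\pi/d$. The new radius is at most $(d+1)R\le2^dR$. The degrees sum to less than $2n$, so the final radius is at most $4^n=2^{O(\eps^3n)}$.

Now let $\eps\le1/360$, so $\xi\le1\dg$. We show by induction that a vertex with a subtree of size $N$ has a balloon of radius at most $N^p\exp(q\eps^3N)$, for suitable constants $p$ and $q$. This is clear for $N=1$. For $N\ge2$ call the vertex $v_m$, and let $v_m,\dots,v_1$ be the heavy path that always descends to a child with a largest subtree. Every child $u$ that hangs from this path has a subtree of size $N_u\le N/2$, and $\sum_uN_u\le N$.

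Apply Lemma~\ref{lem:balloons} to each $v_j$ with $\beta_u=1\dg\cdot N_u/(4N)$. Let $I_j$, $r_j$, $\gamma_j$ and $w_j$ be the resulting interval, the radius bound, and the values of $\gamma$ and $w$. Then $\sum_j\gamma_j\le0.5\dg$. Since the type of a vertex of degree $d$ lies between $1$ and $d-1$,
\[
|I_j|=\pi/2-\xi-2\gamma_j\quad\text{and}\quad t_j\le\max\{0,\;\pi/2+\xi+\gamma_j-w_j\}.
\]
Hence~\eqref{eq:input} holds, and
\[
\sigma_j\le\max\{0,\;2\xi-w_{j+1}\}+2\gamma_j+\gamma_{j+1}.
\]
The maximum is positive only if $v_{j+1}$ has degree greater than $3/(8\eps)$. The degrees in the subtree sum to less than $2N$, so there are at most $6\eps N$ such vertices. It follows that
\[
\sum_j\sigma_j^2\le2\cdot6\eps N\cdot(2\xi)^2+2\Bigl(3\sum_j\gamma_j\Bigr)^2=O(\eps^3N+1).
\]
Next we use the induction hypothesis and $\sin\beta_u=\Omega(N_u/N)$. For $p\ge2$ we get
\[
\sum_jr_j\le N+O\Bigl(N\sum_uN_u^{p-1}\Bigr)e^{q\eps^3N/2}=O\bigl(2^{-p}N^p\bigr)\,e^{q\eps^3N/2},
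\]
because $\sum_uN_u^{p-1}\le N(N/2)^{p-2}$ and $N\le2^{1-p}N^p$. Lemma~\ref{lem:path} now gives a gadget for the subtree. Centering its disk at $v_m$ at most doubles the radius. We obtain a balloon of radius at most
\[
c_1\,2^{-p}N^p\exp\bigl((q/2+c_2)\,\eps^3N\bigr),
\]
where $c_1$ and $c_2$ do not depend on $p$ and $q$. The choices $2^p\ge c_1$ and $q=2c_2$ complete the induction.
\end{proof}

\section{Spirals that have to grow}\label{sec:lower}

In this section $p_0,p_1,\dots,p_{L+1}$ is a polygonal path without self-intersections whose turns are all positive. We write $e_i=p_{i-1}p_i$ for its edges and $\theta_i$ for their directions. The directions are lifted to real numbers so that $\theta_{i+1}-\theta_i$ is the turn at $p_i$.

\subsection{Skipping a direction}

We call $e_i$ \emph{outward} if $p_0,\dots,p_i$ lie in the closed half-plane to the left of $e_i$. We call it \emph{inward} if $p_{i-1},\dots,p_{L+1}$ lie in this half-plane.

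\begin{lem}\label{lem:spiral}
There is an index $i$ such that $e_1,\dots,e_i$ are outward and all later edges are inward.
\end{lem}
\begin{proof}
Let $e_i$ lie on the $x$-axis and point to the right. Suppose that $e_i$ is not inward. The path leaves $p_i$ into the upper half-plane and returns to the axis for the first time at some point $q$. This subpath and the segment $qp_i$ form a simple polygon. If $q$ were to the right of $p_i$, the polygon would be traversed clockwise and its turns would sum to $-2\pi$. But all its turns are positive, except for two that are greater than $-\pi$. So $q$ is to the left of $p_i$, and hence to the left of $p_{i-1}$.

By symmetry, if $e_i$ is not outward, then the path traced backwards from $p_{i-1}$ first returns to the axis at a point $q'$ to the right of $p_i$. The two cases exclude each other, since the two subpaths would cross in the upper half-plane. So every edge is outward or inward. Moreover, $q'$ lies strictly to the right of the directed line through $e_{i+1}$. Thus, if $e_i$ is not outward, then neither is $e_{i+1}$.
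\end{proof}

A direction is \emph{$\eta$-skipped} at $p_l$ if one of its lifts lies in $(\theta_l+\eta,\theta_{l+1}-\eta)$. The \emph{gaps} of a nonempty finite set of directions are the angles between its cyclically consecutive elements.

\begin{defn}
A sequence of consecutive inner vertices of the path is \emph{$(\eta,\delta)$-sweeping} if the following holds. Whenever $D$ is a set of edge directions of the path whose gaps are all smaller than $\pi+\delta$, some direction in $D$ is $\eta$-skipped at a vertex of the sequence.
\end{defn}

\begin{lem}\label{lem:growth}
For all $\mu,\delta\in(0,\pi/2]$ there are constants $M$ and $c>0$ with the following property. Let $0<\eta<\mu$. Suppose that all edges have length at least one and all turns lie in $[\mu,\pi-\eta]$. Suppose further that $p_1,\dots,p_L$ split into $4m$ consecutive $(\eta,\delta)$-sweeping \emph{periods} of equal length $\ell\ge M$. Then the cube of the diameter of the path is at least $\frac12\sin\eta\cdot(1+c\eta)^{m-1}$.
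\end{lem}
\begin{proof}
Reversing the path and reflecting the plane preserves the assumptions and exchanges inward and outward edges. By Lemma~\ref{lem:spiral} we may thus assume that all edges at the vertices of the first $2m$ periods are outward. Let $K_i$ be the convex hull of $p_0,\dots,p_i$, and let
\[
\Phi_i=\area(K_i)\cdot\diam(K_i).
\]
Both factors are nondecreasing in $i$. We have $\Phi_2\ge\frac12\sin\eta$ and $\Phi_i\le\diam(K_i)^3$. So it suffices to show $\Phi_j\ge(1+c\eta)\Phi_i$ whenever $p_i,\dots,p_{j-1}$ are two consecutive periods among the first $2m$. Let $z=\diam(K_i)$. We may assume $\diam(K_j)<2z$.

Put $h=\lceil2\pi/\mu\rceil$ and $\kappa=\sin(\delta/2)/(2h^2)$, and let $M\ge2/\kappa$ be a multiple of $h$. For $i\le l<j$, the set $K_i$ lies to the left of both $e_l$ and $e_{l+1}$. Any $h$ consecutive turns sum to at least $2\pi$. So for every unit vector $u$, any $h$ consecutive vertices among $p_i,\dots,p_{j-1}$ include one that is at least as far in direction $u$ as all of $K_i$. Apply this to the two directions of a diameter of $K_i$. It follows that any $h$ consecutive edges among $e_{i+1},\dots,e_j$ include one of length at least $z/h$.

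Call an edge \emph{long} if its length is at least $\kappa z$. Let $D$ be the set of directions of the long edges among $e_{i+1},\dots,e_{i+M}$. We claim that all gaps of $D$ are smaller than $\pi+\delta$. Otherwise there is a unit vector $u$ that forms an angle of at most $\pi/2-\delta/2$ with all directions in $D$. Then every group of $h$ consecutive edges among these $M$ advances in direction $u$ by at least
\[
(z/h)\sin(\delta/2)-h\kappa z=h\kappa z .
\]
The $M$ edges together advance by at least $2z$, which contradicts $\diam(K_j)<2z$.

Since the second period is sweeping, the direction of some long edge $e_a$ with $i<a\le i+M$ is $\eta$-skipped at a vertex $p_l$ with $a\le l<j$. The skipped direction splits the turn at $p_l$ into angles $\varphi,\psi>\eta$. The edge $e_a$ lies in the wedge with apex $p_l$ to the left of $e_l$ and $e_{l+1}$. This wedge opens to the left of $e_a$, and its cross-section parallel to $e_a$ at distance $H$ from the apex has length $H(\cot\varphi+\cot\psi)\le2H\cot\eta$. So $p_l$ lies to the right of the line through $e_a$, at distance at least $\frac12|e_a|\tan\eta$. The triangle spanned by $e_a$ and $p_l$ belongs to $K_j$, and its interior avoids $K_a$. Therefore
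\[
\area(K_j)\ge\area(K_i)+\kappa^2z^2\eta/4\ge(1+\kappa^2\eta/4)\area(K_i),
\]
and we can take $c=\kappa^2/4$.
\end{proof}

\subsection{The caterpillar}

We now force a sweeping sequence by prescribing only the types of the vertices. A \emph{$k$-run} is a sequence of $20$ vertices whose types alternate between $1$ and $k$.

\begin{lem}\label{lem:sweep}
Let $\lambda=3/4+\eps$ with $0<\eps\le1/4$. Put $d=\lceil10/\eps\rceil$, $w=2\pi\lambda/d$ and $k_0=\lfloor\pi/(3w)\rfloor+2$. Consider a path in a $\lambda$-drawing whose inner vertices have degree $d$ and types in $\{1,\dots,k_0\}$. Then all turns lie in $[\pi/6,\pi-w]$. Moreover, every sequence of consecutive inner vertices that contains a $k$-run for each $k\le k_0$ is $(w/3,\pi/10)$-sweeping.
\end{lem}
\begin{proof}
Write $\eta=w/3$ and $\delta=\pi/10$. We have $w\le\xi/10\le\pi/20$ and $k_0w\le\pi/3+2w$. The bounds on the turns follow from~\eqref{eq:turn}.

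Let $D$ have all gaps smaller than $\pi+\delta$, and suppose that none of its directions is $\eta$-skipped in the sequence. We shrink $D$ to one of two forms.
\begin{enumerate}
\item[(a)] If two directions of $D$ form an angle $g\in(\pi-\delta,\pi]$, we keep only these two. The gaps are then $g$ and $2\pi-g\in[\pi,\pi+\delta)$.
\item[(b)] Otherwise all gaps are smaller than $\pi$, and no two directions are opposite. By Carath\'eodory's theorem we can keep three directions whose gaps are smaller than $\pi$. These gaps are at most $\pi-\delta$, and hence at least $2\delta$. Let $g$ be the largest one.
\end{enumerate}
In both cases $2\pi/3\le g\le\pi$. Let $k$ be the smallest integer with $kw>\pi-g+2\eta$. Then $kw<\pi-g+2w$, so $1\le k\le k_0$. By~\eqref{eq:turn} the $k$-run has two properties.
\begin{enumerate}
\item[(i)] The turn at a vertex of type $k$ is at most $\pi-kw<g-2\eta$.
\item[(ii)] Two consecutive turns sum to at least $\pi+2\xi-(k+1)w>g+2\eta$.
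\end{enumerate}
By (ii) the turns of the run sum to more than $6\pi$. Every lift of a direction of $D$ in this range is within $\eta$ of some $\theta_l$, since it is not skipped. The index $l$ is unique, because all turns exceed $2\eta$. So each gap is traversed by a sequence of consecutive turns, whose sum differs from the gap by at most $2\eta$.

By (ii), each of the three gaps in case (b) takes exactly one turn, and so does the gap $g$ in case (a). The other gap in case (a) takes exactly two turns. Indeed, a single turn is at most $\pi-w<\pi-2\eta$. On the other hand, in this case $kw<\delta+2w$, so every turn of the run exceeds $\pi/2-\delta$, and three turns exceed $3\pi/2-3\delta>\pi+\delta+2\eta$.

In both cases a full round takes exactly three turns. The run traverses the gap $g$ in two successive rounds, each time by a single turn, and these two turns are three positions apart. Since the types alternate, one of them belongs to a vertex of type $k$. This contradicts (i).
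\end{proof}

\begin{thm}\label{thm:lower}
Let $\lambda=3/4+\eps$ with $0<\eps\le1/4$. For every $n\ge c_0/\eps^2$, where $c_0$ is a constant, there is an ordered tree with $n$ vertices and maximum degree $\lceil10/\eps\rceil$ with the following property. Every $\lambda$-drawing whose edges have length at least one needs a covering disk of area $\Omega(\eps)\cdot2^{\Omega(\eps^3n)}$.
\end{thm}
\begin{proof}
Take $d$, $w$ and $k_0$ from Lemma~\ref{lem:sweep}. Then $w=\Theta(\eps)$ and $k_0\le d-1$. Take $M$ from Lemma~\ref{lem:growth} for $\mu=\pi/6$ and $\delta=\pi/10$. A period consists of $M$ vertices of type $1$, followed by one $k$-run for each $k\le k_0$. A vertex of type $k$ receives $k-1$ leaves on the left and $d-k-1$ leaves on the right. So a period has $O(1/\eps)$ vertices on the path and $O(1/\eps^2)$ vertices in total.

We chain $4m$ periods, with $m\ge2$ and $m=\Omega(\eps^2n)$, and extend one end of the path until the tree has $n$ vertices. By Lemmas~\ref{lem:growth} and~\ref{lem:sweep} with $\eta=w/3$, the cube of the diameter of any admissible drawing is at least $\Omega(\eps)(1+\Omega(\eps))^{m-1}$.
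\end{proof}

This completes the proof of~\eqref{eq:main}. The upper bound is Theorem~\ref{thm:upper}. Since the vertices have pairwise distance at least one, $A(n,\lambda)=\Omega(n)$, which settles the case $\eps^3n\le\log n$. Otherwise $\eps>n^{-1/3}$, and Theorem~\ref{thm:lower} gives $\log A(n,\lambda)\ge\Omega(\eps^3n)-O(\log n)$. A suitable weighted average of these two lower bounds on $\log A(n,\lambda)$ is $\Omega(\log n+\eps^3n)$.

\section{Drawing ordered trees with few slopes}\label{sec:slopes}

We now drop the condition on the angles and restrict the slopes instead. In this section the constants may depend on the set of slopes.

\begin{thm}\label{thm:slopes}
Let $\Delta\ge3$, and let $S$ be a fixed set of $s\ge\lceil\Delta/2\rceil$ slopes. If $s\ge2(\Delta-1)/3$, then every ordered tree with $n$ vertices and maximum degree at most $\Delta$ has a drawing with slopes in $S$ and area $n^{O(1)}$. Otherwise some of these trees need area $2^{\Omega(n)}$.
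\end{thm}
\begin{proof}
The slopes define $2s$ directions. We measure angles in \emph{steps} from one of these directions to the next, so $\pi$ corresponds to $s$ steps. Put $f=2s-\Delta+1\ge1$. The condition $s\ge2(\Delta-1)/3$ is equivalent to $f\ge s/2$.

Suppose that $f\ge\lceil s/2\rceil$. After an affine map we may assume that the horizontal and the vertical slope are in $S$ and are $\lfloor s/2\rfloor$ steps apart. Then any $f$ consecutive directions include an axis direction. We root the tree at a leaf and assign directions from the top down. Once the parent edge of a vertex is fixed, at least $f$ consecutive directions for its heavy edge leave enough directions for the other edges on both sides. So all heavy edges can be made axis-parallel.

The lengths are chosen from the bottom up, with gadgets that use the assigned directions. Placing the balloons in wedges gives, for each vertex $v_j$ of a heavy path, a gadget of radius $r_j=O(1+\sum_uR_u)$. We put each of these gadgets on the current exit ray, just beyond the bounding box of its predecessors. The new exit ray continues straight or turns by a right angle, so it misses that box, and the box grows by $O(r_j)$. The top vertex of the path is joined by Lemma~\ref{lem:chain}. A subtree of size $N$ thus gets a balloon of radius $R(N)=O(N+\sum_uR(N_u))$, where $N_u\le N/2$ and $\sum_uN_u\le N$. This yields $R(N)=N^{O(1)}$.

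Now suppose that $f<s/2$. The turn at a vertex of degree $\Delta$ and type $k$ is between $s-k-f+1$ and $s-k$ steps. We use the types $k\le s/3+1$, for which all turns are positive. Let $\mu$ be the smallest angle between two of the $2s$ directions, and let $\delta=\mu$ and $\eta=\mu/2$. We claim that a sequence that contains a $k$-run for each of these types is $(\eta,\delta)$-sweeping.

Let $D$ have all gaps smaller than $\pi+\delta$, that is, of at most $s$ steps, and suppose that none of its directions is $\eta$-skipped. Then the path attains every lift of these directions exactly. In the $1$-run, one turn has fewer than $s$ steps and two turns have at least $2(s-f)>s$ steps. Hence $D$ contains no opposite directions, and we can keep three directions whose gaps have fewer than $s$ steps. Let the largest gap have $g\ge2s/3$ steps, and take $k=s-g+1$. In the $k$-run, a turn of type $k$ has fewer than $g$ steps. Two consecutive turns have at least $(s-f)+(g-f)>g$ steps. So the run makes more than three rounds, and every gap takes exactly one turn. As in Lemma~\ref{lem:sweep}, some vertex of type $k$ has to traverse the largest gap, which is impossible. This proves the claim.

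Periods of constant size are therefore sweeping, and Lemma~\ref{lem:growth} gives area $2^{\Omega(n)}$.
\end{proof}

\section{Concluding remarks}

The construction of Theorem~\ref{thm:upper} needs $O(n)$ arithmetic and trigonometric operations if positions are stored relative to the enclosing gadget. For $\lambda\le3/4$ it is deterministic. In this case $\sum_j\sigma_j=O(1)$ on every heavy path, so every frame works. For $\lambda>3/4$ we draw random frames until the total error is within a suitable constant factor of the bound in Lemma~\ref{lem:error}. The expected number of trials per path is constant.

For trees of large but bounded maximum degree $\Delta$, the threshold moves to $3/4+\Theta(1/\Delta)$. If $\eps\le\min\{1/360,\,3/(8\Delta)\}$, the term $\eps^3N$ does not arise in the proof of Theorem~\ref{thm:upper}, and the area is polynomial. If $\eps\ge10/\Delta$, Theorem~\ref{thm:lower} applies.

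We have not optimized the degree of the polynomial in Theorem~\ref{thm:upper}, and the theorem does not improve the known exponent for unordered trees. Equation~\eqref{eq:main} bounds the degree by one absolute constant on the whole range $\lambda\le3/4$. We leave open what the optimal degree is, and whether it varies with $\lambda$.

\end{document}
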